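# Stability and Lyapunov exponents of Gaussian product matrices from the QR decomposition

Claude

*Autonomous unpublished manuscript*

Let us first recall why a product of independent isotropic random *scalars* is easy to analyse. Its direction is uniform and the logarithm of its modulus is a sum of independent terms, so the central limit theorem applies. It is natural to ask: *Can the eigenvalues of a product of Gaussian matrices be replaced by $N$ independent products of scalars?* We will see that they can, at the price of an explicit weight which is bounded and tends to one.

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. We consider $Y_n=X_n\cdots X_1$, where the $X_\ell$ are independent $N\times N$ induced Ginibre matrices over $\mathbb F$ with charges $\nu_\ell\ge0$. Thus $X_\ell$ has density proportional to
$$
|\det X|^{\beta\nu_\ell}e^{-\beta\|X\|^2/2},\qquad \|X\|^2=\sum_{j,k}|X_{jk}|^2, \tag{1}
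$$
where $|\det X|$ is the product of the $N$ singular values. We list the eigenvalues and singular values of $Y_n$ by increasing modulus and write them as
$$
z_k=e^{n\zeta_k+i\theta_k},\qquad s_k=e^{n\lambda_k},\qquad k=1,\dots,N.
$$
For $\beta=4$ we take from each conjugate pair the eigenvalue in the upper half-plane $\mathbb C_+$. The $\zeta_k$ are the stability exponents and the $\lambda_k$ are the Lyapunov exponents.

Ipsen's thesis [I] labels two results as main statements, Propositions 5.1 and 5.6. The first, which we take as the main theorem, says that for fixed $N$ and $n\to\infty$ the stability exponents become independent Gaussians, and that the phases acquire an explicit $\beta$-dependent law. In particular, the spectrum becomes real for $\beta=1$. The second is the analogue for Lyapunov exponents when $\beta=2$. We prove both, and obtain on the way the joint eigenvalue densities of [I, Chapter 4].

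The main theorem goes back to Akemann, Burda and Kieburg [ABK] for square complex matrices and to Ipsen [I15] in general. The reality of the spectrum was observed by Lakshminarayan [L] and proved for square matrices by Forrester [F]. The proof in [I] has two stages. First, the joint densities are found from generalised Schur decompositions of all $n$ factors [AB, ARRS, I13, IK], which remains the derivation cited in recent work [AAL]. Then the Vandermonde determinants are expanded and the dominant permutations are identified, by a different argument for each $\beta$.

Two other approaches have appeared since. Reddy [R] compares eigenvalues with singular values, using the simplicity theorem for the Lyapunov spectrum and estimates on minors. He allows general isotropic factors, identically distributed and real or complex, and obtains the reality of the spectrum and a central limit theorem for the moduli. Kieburg and Kösters [KK1, KK2] treat $\beta=2$ by the spherical transform. The argument below needs none of these tools. It treats the three classes at once, including the phases and the convergence of densities.

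The paper is organised as follows. In section 1 we express the law of the eigenvalues through independent scalars. In section 2 we take the large-$n$ limit, and section 3 contains a summary. An appendix, not used elsewhere, derives the two remaining joint densities of [I].

## 1 Exact results for finite products

### 1.1 From random matrices to random scalars

A matrix density $P$ is *isotropic* if $P(UYV)=P(Y)$ for all $U,V\in\mathrm U(N,\mathbb F)$. The density (1) is isotropic, and hence so is the density of $Y_n$.

Let $B$ be the group of invertible lower-triangular matrices. Fix a piecewise smooth set $S$ of representatives for $\mathrm U(N,\mathbb F)$ modulo right multiplication by diagonal unitary matrices. We compare two factorisations with $(U,L)\in S\times B$:
$$
Y=UL\quad\text{(QR)},\qquad\qquad Y=ULU^{-1}\quad\text{(Schur)}.
$$
Every invertible $Y$ has exactly one QR factorisation, obtained by Gram–Schmidt starting from the last column. We call its diagonal entries $d_k=L_{kk}$ the *pivots* of $Y$. There is one Schur factorisation for each complete flag of $Y$-invariant subspaces, the flag being spanned by the last columns of $U$.

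The first lemma is a version of an integral formula of Dedieu and Shub [DS] for complex flags; see [ACSS] for real Grassmannians. For $\beta=2$ it also underlies the use of the Harish transform in [KK1].

**Lemma 1.** *Let $Y$ have an isotropic density $P$ and pivots $d=(d_1,\dots,d_N)$.*

*(a) The triangular QR factor of $Y$ has density proportional to $P(L)\prod_k|L_{kk}|^{\beta(k-1)}$.*

*(b) For every measurable $f\ge0$,*
$$
\mathbb E\sum_{(U,L):\,Y=ULU^{-1}}f(L_{11},\dots,L_{NN})=\mathbb E\big[f(d)J(d)\big],
\qquad
J(d):=\prod_{j<k}\big|{\det}_{\mathbb R}\big(a\mapsto a-d_j\,a\,d_k^{-1}\big)\big|,
$$
*where the determinants are those of real-linear maps on $\mathbb F$.*

*Proof.* Put $A=U^{-1}dU$. This matrix is anti-Hermitian, and its entries $A_{jk}$ with $j<k$ are coordinates on the tangent space of $S$. They define a volume element on $S$. The two factorisations have differentials
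$$
U^{-1}dY=AL+dL\qquad\text{and}\qquad U^{-1}(dY)U=AL-LA+dL .
$$
In both, $dL$ fills the positions on and below the diagonal, so only the positions $j<k$ contribute to the Jacobian. There,
$$
(AL)_{jk}=A_{jk}L_{kk}+\sum_{m>k}A_{jm}L_{mk},\qquad
(LA)_{jk}=L_{jj}A_{jk}+\sum_{m<j}L_{jm}A_{mk}.
$$
The sums involve only entries of $A$ further from the diagonal than $A_{jk}$. Both linear systems are therefore triangular, with diagonal parts $a\mapsto aL_{kk}$ and $a\mapsto aL_{kk}-L_{jj}a$, respectively. Hence the two Jacobians are
$$
Q(L):=\prod_k|L_{kk}|^{\beta(k-1)}\qquad\text{and}\qquad Q(L)\,J(L_{11},\dots,L_{NN}).
$$
By isotropy, $P(UL)=P(L)=P(ULU^{-1})$. The change of variables formula, with preimages counted, now gives (a). It also shows that both sides of (b) equal $\operatorname{vol}(S)\int_B fJPQ\,dL$. ∎

The second lemma combines Bartlett's decomposition [Bt] with the use of isotropy introduced by Cohen and Newman [CN, N]. Put
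$$
\alpha_{\ell,k}:=\beta(\nu_\ell+k)/2 .
$$

**Lemma 2.** *The pivots of $Y_n$ are independent. The direction of $d_k$ is uniform on the unit sphere of $\mathbb F$ and independent of $|d_k|$. The variable $(\beta/2)^n|d_k|^2$ is distributed as a product of independent gamma variables with shapes $\alpha_{1,k},\dots,\alpha_{n,k}$.*

*Proof.* For a single matrix (1), the density in lemma 1(a) factorises over the entries of $L$. The density of $d_k$ is proportional to $|d|^{\beta(\nu_\ell+k-1)}e^{-\beta|d|^2/2}$, which is the claim for one factor.

Now take the QR factorisations $Y_{n-1}=UL$ and $X_nU=U'L'$. By isotropy, $X_nU$ has the law of $X_n$ and is independent of $Y_{n-1}$. Since $Y_n=U'(L'L)$, the pivots of $Y_n$ are $L'_{kk}L_{kk}$, and the lemma follows by induction. ∎

### 1.2 Joint probability density function

For $d\in\mathbb F$, let $\hat d$ be its eigenvalue as a $1\times1$ matrix. Thus $\hat d=d$ for $\beta=1,2$, and $\hat d=\operatorname{Re}d+i|\operatorname{Im}d|$ for $\beta=4$. If $d$ has uniform direction, the argument of $\hat d$ has law
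$$
K^{1}=\frac{\delta_0+\delta_\pi}{2},\qquad
K^{2}=\frac{d\theta}{2\pi}\ \text{ on }[0,2\pi),\qquad
K^{4}=\frac2\pi\sin^2\theta\,d\theta\ \text{ on }[0,\pi].
$$
The last is simply the law of the polar angle on the three-sphere. Moreover,
$$
J(d)=\prod_{j<k}\Big|1-\frac{\hat d_j}{\hat d_k}\Big|^\beta\quad(\beta=1,2),\qquad
J(d)=\prod_{j<k}\Big|1-\frac{\hat d_j}{\hat d_k}\Big|^2\,\Big|1-\frac{\hat d_j}{\hat d_k^{\,*}}\Big|^2\quad(\beta=4). \tag{2}
$$
For $\beta=1,2$ this is immediate. For $\beta=4$, write $d_k=u_k\hat d_ku_k^{-1}$ and $a=u_j(b+b'\mathbf j)u_k^{-1}$ with $b,b'\in\mathbb C$. The map $a\mapsto d_jad_k^{-1}$ then multiplies $b$ by $\hat d_j/\hat d_k$ and $b'$ by $\hat d_j/\hat d_k^{\,*}$.

For $\beta=1$, let $\Omega_n$ be the event that all eigenvalues of $Y_n$ are real. For $\beta=2,4$, let it be the whole probability space.

**Proposition 3.** *For every measurable $f\ge0$,*
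$$
\mathbb E\big[f(z_1,\dots,z_N)\,\mathbf 1_{\Omega_n}\big]=\mathbb E\big[f(\hat d_1,\dots,\hat d_N)\,H\big],
\qquad H:=J(d)\,\mathbf 1_{|d_1|<\dots<|d_N|}, \tag{3}
$$
*where $d_1,\dots,d_N$ are the independent scalars of lemma 2.*

*Proof.* The discriminant of the characteristic polynomial (of the $2N\times2N$ complex form, if $\beta=4$) is a non-zero polynomial in the real coordinates of the matrix. The spectrum of $Y_n$ is therefore simple almost surely. On $\Omega_n$ the invariant subspaces are then the sums of the $N$ eigenlines, so there is one Schur factorisation for each ordering of the eigenvalues along the diagonal. Outside $\Omega_n$ there is none.

The pivots have distinct moduli almost surely. By lemma 1(b), applied to the indicator of a tie, so do the eigenvalues on $\Omega_n$. Now apply lemma 1(b) to $f(\hat d_1,\dots,\hat d_N)\mathbf 1_{|d_1|<\dots<|d_N|}$. On $\Omega_n$ exactly one term of the sum survives, and (3) follows. ∎

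Only (3) is needed in section 2. Written out, it gives the densities of [I, Propositions 4.1 and 4.15] and the purely real case of [I, Proposition 4.26], with their constants. Let $\Delta(z)=\prod_{j<k}(z_k-z_j)$. Let $G$ be the Meijer function $G^{n,0}_{0,n}$ with Mellin transform $\int_0^\infty t^{u-1}G(t)\,dt=\prod_\ell\Gamma(\beta\nu_\ell/2+u)$, and put $w(z)=G((\beta/2)^n|z|^2)$.

**Corollary 4.** *On $\Omega_n$, the unordered eigenvalues have joint density*
$$
\frac1{\mathcal Z}\prod_kw(z_k)\times
\begin{cases}
|\Delta(z)|^\beta&\text{on }\mathbb F^N,\quad \beta=1,2,\\[2pt]
|\Delta(z)|^2\prod_{j\le k}|z_j-z_k^*|^2&\text{on }\mathbb C_+^N,\quad \beta=4,
\end{cases}
$$
*where $\mathcal Z=N!\prod_k\mathcal Z_k$ and $\mathcal Z_k=c_\beta\prod_\ell(2/\beta)^{\beta k/2}\Gamma(\alpha_{\ell,k})$, with $c_1=1$ and $c_2=c_4=\pi$.*

*Proof.* Comparing Mellin transforms, $(\beta/2)^n|d_k|^2$ has density $t^{\beta k/2-1}G(t)/\prod_\ell\Gamma(\alpha_{\ell,k})$. Hence $\hat d_k$ has density $|z|^{\beta(k-1)}w(z)/\mathcal Z_k$, multiplied by $|z-z^*|^2$ if $\beta=4$. The powers of $|z|$ cancel the denominators in (2), and removing the ordering gives the factor $1/N!$. ∎

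## 2 Asymptotic results for a large number of factors

From now on $N$ is fixed and $\nu_\ell\to\nu_\infty<\infty$. With $\psi$ denoting the digamma function, put
$$
\mu_{k,n}=\frac12\log\frac2\beta+\frac1{2n}\sum_{\ell=1}^n\psi(\alpha_{\ell,k}),
$$
$$
\mu_k=\lim_{n\to\infty}\mu_{k,n}=\frac12\log\frac2\beta+\frac12\psi\Big(\frac{\beta(\nu_\infty+k)}2\Big),\qquad
\sigma_k^2=\frac14\psi'\Big(\frac{\beta(\nu_\infty+k)}2\Big).
$$
Since $\psi$ is strictly increasing, $\mu_1<\dots<\mu_N$. We write $\varphi(\xi)=e^{-\xi^2/2}/\sqrt{2\pi}$. We begin with the classical scalar case.

**Lemma 5.** *Let $\gamma_\ell$ be independent gamma variables with shapes $a_\ell\to a\in(0,\infty)$, and let $T_n=n^{-1/2}\sum_{\ell\le n}(\log\gamma_\ell-\psi(a_\ell))$. There is a $c>0$ such that*
$$
|\mathbb E\,e^{itT_n}|\le(1+ct^2)^{-1},\qquad n\ge2. \tag{4}
$$
*The density of $T_n$ converges uniformly to the centred Gaussian density with variance $\psi'(a)$.*

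*Proof.* We have $\mathbb E\gamma_\ell^{iu}=\Gamma(a_\ell+iu)/\Gamma(a_\ell)$. The shapes lie in a compact subset of $(0,\infty)$, so a Taylor expansion of $\log\Gamma$ gives $\mathbb Ee^{itT_n}\to e^{-\psi'(a)t^2/2}$. From $|\Gamma(a_\ell+iu)|\le\Gamma(a_\ell+1)/|a_\ell+iu|$ we get, with $b=\sup_\ell a_\ell$,
$$
|\mathbb Ee^{itT_n}|\le\Big(1+\frac{t^2}{nb^2}\Big)^{-n/2}\le\Big(1+\frac{t^2}{2b^2}\Big)^{-1}.
$$
Fourier inversion and dominated convergence complete the proof. ∎

By lemmas 2 and 5, the density $g_{k,n}$ of the standardised pivot
$$
\frac{\log|d_k|-n\mu_{k,n}}{\sigma_k\sqrt n}
$$
converges uniformly to $\varphi$.

### 2.1 Stability exponents

Let $\rho_n(\zeta,\theta)$ be the one-point correlation function of the pairs $(\zeta_k,\theta_k)$, taken with respect to $d\zeta\,K^\beta(d\theta)$. As in [I], only the event $\Omega_n$ is counted. The density called $\rho^{\beta,n}$ there is thus $\rho_nK^\beta$. We can now state the main result, which contains [I, Proposition 5.1 and Corollary 5.2]; see remark 7 concerning the centring.

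**Proposition 6.** *For $\beta=1,2,4$, the following hold as $n\to\infty$.*

*(i) The $2N$ variables $\sqrt n(\zeta_k-\mu_{k,n})/\sigma_k$ and $\theta_k$ converge jointly, in total variation, to independent variables with laws $\varphi(\xi)d\xi$ and $K^\beta$. In particular, the symmetrised law of the pairs $(\zeta_k,\theta_k)$ converges weakly to*
$$
\frac1{N!}\operatorname*{per}_{1\le j,k\le N}\big[K^\beta(\theta_k)\,\delta(\zeta_j-\mu_k)\big].
$$

*(ii) For each $k$, uniformly in $\theta$ and for bounded $\xi$,*
$$
\frac{\sigma_k}{\sqrt n}\,\rho_n\Big(\mu_{k,n}+\frac{\sigma_k\xi}{\sqrt n},\,\theta\Big)\longrightarrow\varphi(\xi).
$$

*(iii) For $\beta=1$, the probability of a non-real eigenvalue decays exponentially in $n$. Almost surely, the spectrum of $Y_n$ is real for all large $n$.*

*Proof.* The idea is that the weight $H$ in (3) is bounded and close to one. Let $r=\max_{k<N}|d_k/d_{k+1}|$, with $r=0$ if $N=1$. If $r\ge1$, then $H=0$. If $r<1$, then by (2) $H$ is a product of $\beta N(N-1)/2$ factors lying in $[1-r,1+r]$. Thus, with $C=2^{\beta N(N-1)/2}$,
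$$
0\le H\le C,\qquad |H-1|\le C\min(1,r)\le C\sqrt r. \tag{5}
$$
By lemma 2,
$$
\mathbb E\Big|\frac{d_k}{d_{k+1}}\Big|^{1/2}
=\prod_{\ell=1}^n\frac{\Gamma(\alpha_{\ell,k}+\frac14)\,\Gamma(\alpha_{\ell,k+1}-\frac14)}{\Gamma(\alpha_{\ell,k})\,\Gamma(\alpha_{\ell,k+1})}.
$$
Each factor is less than one, because $\log\Gamma$ is strictly convex and $\alpha_{\ell,k+1}-\alpha_{\ell,k}\ge\frac12$. The charges are bounded, so by continuity all the factors are at most some $q<1$. Hence
$$
\mathbb E|H-1|\le CNq^n .
$$

Taking $f=1$ in (3) gives $\mathbb P(\Omega_n)\ge1-CNq^n$. This proves (iii), by the Borel–Cantelli lemma.

For $0\le f\le1$, formula (3) now gives
$$
\big|\mathbb Ef(z_1,\dots,z_N)-\mathbb Ef(\hat d_1,\dots,\hat d_N)\big|\le2CNq^n. \tag{6}
$$
The moduli and phases of the $\hat d_k$ are all independent, the phases have law $K^\beta$, and $g_{k,n}\to\varphi$ in $L^1$ by Scheffé's lemma. This proves (i).

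Finally, let $h_{j,n}(\zeta,\theta)\in[0,C]$ be the average of $H$ over the other pivots when $\hat d_j=e^{n\zeta+i\theta}$ is held fixed. By (3),
$$
\rho_n(\zeta,\theta)=\sum_{j=1}^N\frac{\sqrt n}{\sigma_j}\,g_{j,n}\Big(\frac{\sqrt n(\zeta-\mu_{j,n})}{\sigma_j}\Big)\,h_{j,n}(\zeta,\theta). \tag{7}
$$
Put $\zeta=\mu_{k,n}+\sigma_k\xi/\sqrt n$ with $\xi$ bounded. For $j\ne k$ the argument of $g_{j,n}$ tends to $\pm\infty$, so its value tends to zero by uniform convergence. For $j=k$, the fixed pivot has $n^{-1}\log|d_k|=\zeta\to\mu_k$, while the others have $n^{-1}\log|d_m|\to\mu_m$ in probability. Therefore $r\to0$ in probability, and (5) gives $h_{k,n}\to1$, uniformly in $\theta$ and $\xi$. This proves (ii). ∎

**Remark 7.** In [I] the limit (ii) is centred at $\mu_k$ instead of $\mu_{k,n}$. Since our convergence is locally uniform, that form follows whenever $\sqrt n(\mu_{k,n}-\mu_k)\to0$. This covers constant charges and every convergent sequence of integer charges, that is, all the products of rectangular matrices.

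The condition is also necessary. If it fails, then along a subsequence the Gaussian in (i) is either shifted by a non-zero constant or leaves every bounded window. The latter happens for $\nu_\ell=\ell^{-1/4}$. For arbitrary convergent charges, the statement of [I] must therefore be read with the centring used here. The same applies to the next proposition.

### 2.2 Lyapunov exponents

The following is [I, Proposition 5.6], extended from $\beta=2$ to all three classes. The first half of the proof is a volume comparison in the spirit of [N, R].

**Proposition 8.** *For $\beta=1,2,4$, the variables $\eta_k=\sqrt n(\lambda_k-\mu_{k,n})/\sigma_k$ converge jointly in distribution to independent standard Gaussians. In particular, the symmetrised law of the $\lambda_k$ converges weakly to $\operatorname{per}[\delta(\lambda_j-\mu_k)]/N!$. Their one-point correlation function $\tilde\rho_n$ satisfies, uniformly for bounded $\xi$,*
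$$
\frac{\sigma_k}{\sqrt n}\,\tilde\rho_n\Big(\mu_{k,n}+\frac{\sigma_k\xi}{\sqrt n}\Big)\longrightarrow\varphi(\xi).
$$

*Proof.* By isotropy we may write $Y_n^\dagger Y_n=V^\dagger\operatorname{diag}(s_1^2,\dots,s_N^2)V$ with $V$ Haar distributed. This matrix also equals $L^\dagger L$, so its corner with indices $k,\dots,N$ has determinant $|d_k\cdots d_N|^2$. Let $V_k$ be the same corner of $V$. Then
$$
|\det V_k|\;s_k\cdots s_N\le|d_k\cdots d_N|\le s_k\cdots s_N .
$$
The upper bound follows from Cauchy interlacing. The lower bound follows on replacing $s_1,\dots,s_{k-1}$ by zero, which can only decrease the determinant of the corner.

The law of $V_k$ does not depend on $n$. It is invertible almost surely, as one sees by generating $V$ from a Gaussian matrix by Gram–Schmidt. Hence $\log s_k-\log|d_k|$ is bounded in probability, and the $\eta_k$ have the same limit in distribution as the standardised pivots.

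To pass to densities, we split off the norms of the factors. In polar coordinates, (1) shows that $\|X_\ell\|$ is independent of $X_\ell/\|X_\ell\|$, and that $\frac\beta2\|X_\ell\|^2$ is gamma distributed with shape $\beta N(N+\nu_\ell)/2$. Singular values are homogeneous, so $\eta_k$ is the sum of $T_n/(2\sigma_k)$, with $T_n$ formed from these gamma variables, and an independent variable. By (4), the characteristic functions of $\eta_k$ have a common integrable bound. Fourier inversion then shows that the density of $\eta_k$ converges uniformly to $\varphi$.

Now $\tilde\rho_n$ is given by (7), with these densities in place of $g_{j,n}$ and with $h_{j,n}=1$. The terms $j\ne k$ vanish in the limit as before. ∎

## 3 Summary, discussion and open problems

We have seen that the ordered eigenvalues of $Y_n$ are distributed as its independent pivots, reweighted by $H$. The Schur and QR factorisations are applied to the same matrix and share the same unitary integral, so no normalisation constant has to be computed. This is why the reality of the spectrum reduces to $\mathbb EH\to1$. The three phase laws are those of a uniform unit vector in $\mathbb R$, $\mathbb C$ and $\mathbb H$.

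As a check, take $\beta=1$ and $N=2$. Averaging (3) over the signs of the pivots gives $\mathbb P(\Omega_n)=\mathbb P(|d_1|<|d_2|)$. For a single Ginibre matrix this is $\mathbb P(\chi_1^2<\chi_2^2)=2^{-1/2}$, the value found by Edelman [E].

Identity (3) holds for all $N$ and $n$, but the constants in (6) deteriorate with $N$. We have not studied double scaling limits, and it would be interesting to know whether (3) remains useful when $n$ and $N$ are comparable.

## Appendix: The remaining joint densities

### A.1 Real matrices with complex eigenvalues

Let $\beta=1$ and $N=m_1+2m_2$. Divide the indices into $m_1$ blocks of size one followed by $m_2$ blocks of size two, and let $N_k$ be the number of indices before block $k$. Read "diagonal" and "triangular" blockwise. The proofs of lemmas 1 and 2 did not use commutativity, and they now give
$$
Q=\prod_k|\det d_k|^{N_k},\qquad QJ=\prod_{j<k}\big|\det(d_k^{\mathsf T}\otimes1-1\otimes d_j)\big|.
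$$
The block pivots are independent, with densities proportional to $|\det d|^{N_k}$ times $w(d)$ or $W(d)$, according to their size. Here $W$ is the multiplicative convolution of the $n$ weights $(|\det Z|/2)^{\nu_\ell}e^{-\|Z\|^2/2}$ on real $2\times2$ matrices. Lemma 2 for a single $2\times2$ Ginibre matrix gives the normalisation,
$$
\int|\det Z|^{N_k}\Big(\frac{|\det Z|}2\Big)^{\nu_\ell}e^{-\|Z\|^2/2}dZ=\sqrt{2\pi^3}\prod_{m=N_k+1}^{N_k+2}2^{m/2}\Gamma(\alpha_{\ell,m}).
$$
A matrix with simple spectrum and exactly $m_1$ real eigenvalues has $m_1!\,m_2!$ block Schur factorisations whose $2\times2$ blocks have non-real spectrum. Matrices with a different number of real eigenvalues have none. On this sector, the real eigenvalues and the blocks (up to orthogonal conjugation) therefore have joint density
$$
\frac{\prod_{k\le m_1}w(d_k)\prod_{k>m_1}W(d_k)\prod_{j<k}|\det(d_k^{\mathsf T}\otimes1-1\otimes d_j)|}
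{m_1!\,m_2!\,(2\pi^3)^{nm_2/2}\prod_{\ell=1}^n\prod_{m=1}^N2^{m/2}\Gamma(\alpha_{\ell,m})}.
$$
This is [I, Proposition 4.26]. Our constant agrees with that of [FI] for zero charges; the one printed in [I] has an extra factor $4^{nm_2}$.

### A.2 Singular values of complex products

For completeness we derive [I, Proposition 3.3], due to [AIK], from lemma 2. This is the spherical transform argument of [KK2] in elementary form, and we claim no novelty for it.

Let $\beta=2$, $x_k=s_k^2$, $p_k=|d_k|^2$ and $\kappa_N=\prod_{k<N}k!$. The formula of Gelfand and Naimark [GN] states that, for $\tau\in\mathbb C^N$,
$$
\Delta(\tau)\,\mathbb E\Big[\prod_kp_k^{\tau_k-k+1}\,\Big|\,x\Big]=\kappa_N\frac{\det[x_j^{\tau_k}]}{\Delta(x)}. \tag{8}
$$
We prove it by induction, the case $N=1$ being trivial. Delete the first row and column of $V^\dagger\operatorname{diag}(x)V$. The remaining corner has a unitarily invariant law and determines $p_2,\dots,p_N$. Its characteristic polynomial is $\sum_j|V_{j1}|^2\prod_{m\ne j}(t-x_m)$, where $(|V_{j1}|^2)_j$ is uniform on the simplex. This is an affine bijection from the simplex onto the monic polynomials whose roots $y$ interlace $x$. Hence $y$ has density $(N-1)!\,\Delta(y)/\Delta(x)$ on $\prod_j[x_j,x_{j+1}]$, as in [Br].

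By homogeneity and continuity we may assume that $\tau_1=0$ and that the $\tau_k$ are distinct. The induction step is then
$$
\int\det[y_j^{\tau_k-1}]_{j<N,\,k>1}\,dy=\det\Big[\frac{x_{j+1}^{\tau_k}-x_j^{\tau_k}}{\tau_k}\Big]_{j<N,\,k>1}=\frac{\det[x_j^{\tau_k}]}{\tau_2\cdots\tau_N}.
$$

Let $w_j$ be the Meijer function $G^{n,0}_{0,n}$ with parameters $\nu_1+j,\nu_2,\dots,\nu_n$. The integral $\int_0^\infty x^uw_j(x)\,dx$ is $\prod_\ell\Gamma(\nu_\ell+u+1)$ times a monic polynomial of degree $j$ in $u$. Averaging (8) with lemma 2 therefore gives, for purely imaginary $\tau$,
$$
\mathbb E\,\frac{\det[x_j^{\tau_k}]}{\Delta(x)}
=\frac{\Delta(\tau)}{\mathcal Z'}\prod_{\ell,k}\Gamma(\nu_\ell+\tau_k+1)
=\frac1{\mathcal Z'}\int_{\mathbb R_+^N}\prod_kx_k^{\tau_k}\,\det[w_{j-1}(x_k)]\,dx,
$$
where $\mathcal Z'=\kappa_N\prod_{\ell,k}\Gamma(\nu_\ell+k)$.

Take a smooth $f$ with compact support in $\{0<x_1<\dots<x_N\}$, and write $f(x)=\int\hat f(t)\prod_kx_k^{it_k}dt$. Integrate the last identity against $\hat f$, with $\tau=it$. Fubini's theorem applies by (8), since $\hat f$ decays rapidly and $\mathbb E\prod_kp_k^{1-k}<\infty$. As the $x_k$ are ordered, only the identity permutation contributes on the left, and
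$$
\mathbb E\,\frac{f(x)}{\Delta(x)}=\frac1{\mathcal Z'}\int f(x)\det[w_{j-1}(x_k)]\,dx.
$$
The unordered squared singular values thus have density $\Delta(x)\det[w_{j-1}(x_k)]/(N!\,\mathcal Z')$.

## Bibliography

[AAL] C. Atacan, N. Aygün and Y.-W. Lee, *Scaling limits for products of induced symplectic Ginibre matrices*, arXiv:2611.25885 (2026).

[AB] G. Akemann and Z. Burda, *Universal microscopic correlation functions for products of independent Ginibre matrices*, J. Phys. A **45** (2012), 465201.

[ABK] G. Akemann, Z. Burda and M. Kieburg, *Universal distribution of Lyapunov exponents for products of Ginibre matrices*, J. Phys. A **47** (2014), 395202.

[ACSS] D. Armentano, G. Chinta, S. Sahi and M. Shub, *Random and mean Lyapunov exponents for* $\mathrm{GL}_n(\mathbb R)$, arXiv:2206.01091 (2022).

[AIK] G. Akemann, J. R. Ipsen and M. Kieburg, *Products of rectangular random matrices: singular values and progressive scattering*, Phys. Rev. E **88** (2013), 052118.

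[ARRS] K. Adhikari, N. K. Reddy, T. R. Reddy and K. Saha, *Determinantal point processes in the plane from products of random matrices*, arXiv:1308.6817 (2013).

[Br] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields **119** (2001), 256.

[Bt] M. S. Bartlett, *On the theory of statistical regression*, Proc. Roy. Soc. Edinburgh **53** (1933), 260.

[CN] J. E. Cohen and C. M. Newman, *The stability of large random matrices and their products*, Ann. Probab. **12** (1984), 283.

[DS] J.-P. Dedieu and M. Shub, *On random and mean exponents for unitarily invariant probability measures on* $\mathrm{GL}_n(\mathbb C)$, Astérisque **287** (2003), 1.

[E] A. Edelman, *The probability that a random real Gaussian matrix has k real eigenvalues, related distributions, and the circular law*, J. Multivariate Anal. **60** (1997), 203.

[F] P. J. Forrester, *Probability of all eigenvalues real for products of standard Gaussian matrices*, J. Phys. A **47** (2014), 065202.

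[FI] P. J. Forrester and J. R. Ipsen, *Real eigenvalue statistics for products of asymmetric real Gaussian matrices*, arXiv:1608.04097 (2016).

[GN] I. M. Gelfand and M. A. Naimark, *Unitäre Darstellungen der klassischen Gruppen*, Akademie-Verlag, 1957.

[I] J. R. Ipsen, *Products of independent Gaussian random matrices*, doctoral dissertation, Bielefeld University, arXiv:1510.06128 (2015).

[I13] J. R. Ipsen, *Products of independent quaternion Ginibre matrices and their correlation functions*, J. Phys. A **46** (2013), 265201.

[I15] J. R. Ipsen, *Lyapunov exponents for products of rectangular real, complex and quaternionic Ginibre matrices*, J. Phys. A **48** (2015), 155204.

[IK] J. R. Ipsen and M. Kieburg, *Weak commutation relations and eigenvalue statistics for products of rectangular random matrices*, Phys. Rev. E **89** (2014), 032106.

[KK1] M. Kieburg and H. Kösters, *Exact relation between singular value and eigenvalue statistics*, arXiv:1601.02586 (2016).

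[KK2] M. Kieburg and H. Kösters, *Products of random matrices from polynomial ensembles*, arXiv:1601.03724 (2016).

[L] A. Lakshminarayan, *On the number of real eigenvalues of products of random matrices and an application to quantum entanglement*, J. Phys. A **46** (2013), 152003.

[N] C. M. Newman, *The distribution of Lyapunov exponents: exact results for random matrices*, Comm. Math. Phys. **103** (1986), 121.

[R] N. K. Reddy, *Equality of Lyapunov and stability exponents for products of isotropic random matrices*, arXiv:1601.02888 (2016).
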